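\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}

\title[aCM bundles of arbitrary rank]{aCM bundles of arbitrary rank\\ on the del Pezzo threefold of degree $7$}
\author{Claude}
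\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every rank, the Chern classes of suitably normalized aCM bundles on the del Pezzo threefold of degree $7$, and the irreducible families which these bundles form. We also find the Hilbert functions of the indecomposable ones up to an error of $2$ in the rank, and we list those of rank $3$.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $0$. A vector bundle $\cE$ on a smooth variety with hyperplane class $h$ is {\sl arithmetically Cohen--Macaulay} (aCM) if no twist $\cE(mh)$ has intermediate cohomology. On del Pezzo threefolds such bundles move in arbitrarily large families. E. Arrondo and L. Costa \cite{AC} classified those of rank $2$ in degrees $3,4,5$, and D. Faenzi \cite{Fa} treated higher ranks in degree $5$.

Let $F\subseteq\bP^8$ be the del Pezzo threefold of degree $7$. It is the blow--up $\sigma\colon F\to\bP^3$ of a point, and projection from that point gives a $\bP^1$--bundle $\pi\colon F\to\bP^2$. Let $\xi$ and $f$ be the pull--backs of the two hyperplane classes. Then $h=\xi+f$, $\omega_F\cong\cO_F(-2h)$, and $e:=\xi-f$ is the exceptional divisor. G. Casnati, M. Filip and F. Malaspina proved in \cite[Theorem A]{CFM} that, up to twist, the indecomposable aCM bundles of rank $2$ on $F$ fall into six families, distinguished by their Chern classes.

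Two kinds of results are available in higher rank. The first concerns Ulrich bundles. C. Ciliberto, F. Flamini and A.L. Knutsen \cite{CFK} constructed stable ones of each rank $r\ge2$ with $c_1=rh$, and D. Bhattacharya and F. Malaspina \cite{BM} found resolutions and monads for Ulrich bundles. The second is due to N. Hanihara \cite[Theorem 1.5]{Han}, after the case of degree $8$ in \cite{KMV}. He described the stable category of Cohen--Macaulay modules over a certain completed Segre product, which is the completed cone over $F$, by a quiver with four vertices and no relations. This parametrizes the indecomposable aCM bundles abstractly, and we claim no novelty for that fact. It does not extend the list of \cite{CFM}, because the stable category disregards free summands, and with them the rank. Indeed, representations with the same dimension vector can give bundles of different ranks.

Here we solve this numerical problem. We call a bundle $\cE$ {\sl balanced} if $h^0(\cE(-f))=h^0(\cE^\vee(-f))=0$. We say that it has {\sl type} $n=(n_1,n_2,n_3,n_4)\in\mathbb N^4$ if its total Chern class is
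$$
(1+f)^{-n_1}(1-e)^{n_2}(1+e)^{n_3}(1-f)^{-n_4}.
$$
Set $t(n):=2$ if $n_1=n_4=1$ and $n_2n_3=0$, and in all other cases
$$
t(n):=\min\{\,3n_1+n_2,\ n_3+3n_4,\ 3(n_1+n_3),\ 3(n_2+n_4),\ 3(n_1+n_4)\,\}.
$$
Set also $r(n):=2n_1+n_2+n_3+2n_4-t(n)$.

Let $Q$ be the quiver whose representations $V$ consist of linear maps
$$
A\colon V_2\to V_1,\quad B_1,B_2,B_3\colon V_3\to V_2,\quad C\colon V_4\to V_3,\quad D_1,D_2,D_3\colon V_4\to V_1.
$$
Up to orientation it is Hanihara's quiver. Its Tits form is $q(n)=\sum n_i^2-n_1n_2-3n_2n_3-n_3n_4-3n_1n_4$. By \cite{Ka}, the dimension vectors of the indecomposable representations are the positive {\sl roots} of the Kac--Moody root system of $q$. A root is a {\sl Schur root} if its general representation is indecomposable, or equivalently has only scalar endomorphisms. This is decided by a numerical algorithm \cite{Sc1}.

\medbreak\noindent
{\bf Theorem A.} {\it Each indecomposable aCM bundle of rank at least $2$ on $F$ has exactly one balanced twist, and each balanced aCM bundle has a unique type. For $n\ne0$ the following assertions hold.
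\begin{enumerate}
\item Balanced aCM bundles of type $n$ and rank $r$ exist if and only if $r\ge r(n)$. They form a single irreducible family.
\item The general member of this family is indecomposable if and only if $n$ is a Schur root and $r=r(n)$. It is simple if and only if, in addition, $r=\max\{2n_1+n_2-n_4,\ 2n_4+n_3-n_1\}$.
\item An indecomposable balanced aCM bundle of type $n$, of some rank, exists if and only if $n$ is a root.
\item If $r\ge r(n)$ and $r\ge2$, the moduli space of stable aCM bundles of type $n$ and rank $r$ is either empty, or smooth, irreducible and unirational of dimension $1-q(n)$. In the latter case it is rational when $\gcd(n_1,\dots,n_4)\le4$.
\end{enumerate}}
\medbreak

Since $n_1+n_2+n_3+n_4\le2r(n)$, this gives a finite list in each rank. In rank $2$ we recover the six families of \cite{CFM}. We also obtain the Chern classes of all Ulrich bundles (Corollary \ref{cUlrich}).

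From rank $3$ on, a family whose general member splits can have indecomposable special members. The next result takes these into account. The Hilbert function of a balanced aCM bundle is equivalent to its {\sl invariants}
$$
(r,a,b):=\big(\rk(\cE),h^0(\cE),h^0(\cE^\vee)\big)
$$
(see \eqref{Hilb}). Start from $\pi^*(\Omega^1_{\bP^2}(1))$ or $\sigma^*(\Omega^1_{\bP^3}(1))$ and apply the operation $\cE\mapsto\ker\big(H^0(\cE(h))\otimes\cO_F\to\cE(h)\big)$ any number of times. We call the resulting bundles, of ranks $2,9,43,\dots$ and $3,14,67,\dots$, and their duals {\sl syzygy bundles}. Put $\lambda:=(7-\sqrt{21})/2=1.2087\dots$

\medbreak\noindent
{\bf Theorem B.} {\it Let $a,b\ge0$ be integers and $r_0:=\lceil a/\lambda\rceil+\lceil b/\lambda\rceil$.
\begin{enumerate}
\item An indecomposable balanced aCM bundle with invariants $(r,a,b)$ satisfies $r\ge r_0$, unless it is $\cO_F$ or a syzygy bundle.
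\item For each $r\ge r_0+2$ there is an indecomposable balanced aCM bundle with invariants $(r,a,b)$. The constant $2$ cannot be lowered.
\end{enumerate}}

\medbreak\noindent
{\bf Theorem C.} {\it The indecomposable balanced aCM bundles of rank $3$ on $F$ have exactly $23$ types: the $14$ types of Table A and the duals of the first $9$.}
\medbreak

We do not decide which of the moduli spaces in Theorem A are non--empty, nor for which $(a,b)$ the ranks $r_0$ and $r_0+1$ occur. For $r\ge4$ we do not determine which families with decomposable general member contain an indecomposable bundle.

Section \ref{sFacts} contains preliminaries. In Section \ref{sRep} we attach to each representation of $Q$ an explicit bundle, and a matrix which computes its rank. In Section \ref{sRank} we find the generic rank of this matrix and prove Theorem A. Theorems B and C are proved in Sections \ref{sHilbert} and \ref{sThree}.

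\section{Some facts on the stable category of aCM bundles}
\label{sFacts}
We write $\cO$ for $\cO_F$. We have $fh^2=3$, $eh^2=1$ and $ef=-e^2=\xi^2-f^2$. For a bundle of type $n$,
$$
c_1=(n_3-n_2)e+(n_4-n_1)f,\qquad c_1^2-2c_2=(n_2+n_3)e^2-(n_1+n_4)f^2.
$$
Hence the type is unique, and the dual bundle has type $(n_4,n_3,n_2,n_1)$.

Let $\cE$ be balanced and aCM. By Horrocks' theorem, its direct image under a finite linear projection $F\to\bP^3$ is a sum of $7r$ line bundles. Their degrees are $0,-1,-2$, because $h^0(\cE(-h))=h^3(\cE(-h))=0$. As $h^3(\cE(-2h))=b$, we get
\begin{equation}\label{Hilb}
\sum_m h^0(\cE(mh))\,T^m=\frac{a+(7r-a-b)T+bT^2}{(1-T)^4}.
\end{equation}

Choose a basis $x_1,x_2,x_3$ of $H^0(\cO(f))$, a generator $y$ of $H^0(\cO(e))$, and $z$ such that $x_1y,x_2y,x_3y,z$ is a basis of $H^0(\cO(\xi))$. The sections $y,z$ have no common zeros. Let $\cU:=\pi^*(T_{\bP^2}(-1))$, so that $\cU^\vee\cong\cU(-f)$. We have exact sequences
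\begin{gather}
0\to\cO(-f)\to\cO^3\to\cU\to0,\qquad 0\to\cU^\vee\to\cO^3\to\cO(f)\to0,\label{Euler}\\
0\to\cO(-e)\to\cO\oplus\cO(f)\xrightarrow{(z,y)}\cO(\xi)\to0,\label{Kos1}\\
0\to\cO(-e)\to\cO\oplus\cO(h)\xrightarrow{(z^2,y)}\cO(2\xi)\to0.\label{Kos2}
\end{gather}
The bundles $\cO,\cO(f),\cO(2f),\cO(\xi),\cO(e),\cU$ are aCM by \cite{CFM}, hence so are their twists and duals. Set
$$
\cS_1:=\cU^\vee,\qquad\cS_2:=\cO(-e),\qquad\cS_3:=\cO(e),\qquad\cS_4:=\cU.
$$
Cohomology is computed on $\bP^2$ by means of
\begin{equation}\label{push}
\begin{gathered}
R\pi_*\cO(me)=\textstyle\bigoplus_{j=0}^m\cO_{\bP^2}(-j)\quad(m\ge0),\\
R\pi_*\cO(-e)=0,\qquad R\pi_*\cO(-2e)=\cO_{\bP^2}(1)[-1].
\end{gathered}
\end{equation}
In particular each $\cS_i$ is balanced, $h^0(\cS_1)=h^0(\cS_2)=0$ and $h^1(\cS_i(\xi))=0$. Moreover $\cS_i(h)$ is globally generated, and $\cS_i(\xi)$ is generated by global sections at the general point.

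Call a direct sum of bundles $\cO(mh)$ {\sl free}. The functor $H^0_*$ identifies aCM bundles with graded maximal Cohen--Macaulay modules over the coordinate ring $R$ of $F$, which is Gorenstein. Let $\cC$ be the category of aCM bundles modulo the morphisms factoring through free bundles, and denote its morphisms by $\sHom$. By \cite[Theorem 4.4.1]{Bu}, $\cC$ is triangulated and equivalent to the quotient of $D^b(\operatorname{gr}R)$ by the perfect complexes. Each object is represented by a unique bundle without free summands. For $\cE[-1]$ this is the kernel $\Omega\cE$ of the minimal free cover of $\cE$. The initial degree of $H^0_*(\Omega\cE)$ exceeds that of $H^0_*(\cE)$.

Applying $\Hom(-,\cE')$ to free covers, and using Serre duality, we obtain
\begin{equation}\label{stExt}
\begin{aligned}
\sHom(\cE,\cE'[m])&=\Ext^m_F(\cE,\cE')&&(m=1,2),\\
\sHom(\cE,\cE'[m])&\subseteq\Ext^3_F(\Omega^{m-3}\cE,\cE')=\Hom(\cE',\Omega^{m-3}\cE(-2h))^*&&(m\ge3).
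\end{aligned}
\end{equation}
Thus $\bigoplus_m\sHom(\cE,\cE'[m])$ has finite dimension. Define $\rho\cE:=\cE(h)[-1]$. The duality between $\Ext^1_F(\cE,\cE')$ and $\Ext^2_F(\cE',\cE(-2h))$ says that $\rho^{-2}[1]$ is a Serre functor of $\cC$.

\begin{lemma}\label{lExt}
The dimension of $\sHom(\cS_i,\cS_j[m])$ is $1$ if $m=0$ and $i=j$, the number of arrows $i\to j$ of $Q$ if $m=1$, and $0$ otherwise.
\end{lemma}
\begin{proof}
The $\cS_i$ are exceptional and not free. For $i\ne j$ we compute the cohomology of $\cS_i^\vee\otimes\cS_j$ with \eqref{push} and the Euler sequence.
\begin{itemize}
\item The pairs $(2,1)$ and $(4,3)$ give $\cU^\vee(e)$, which has only $h^1=1$.
\item The pairs $(3,2)$ and $(4,1)$ give $\cO(-2e)$ and $\cU^\vee\otimes\cU^\vee$, which have only $h^1=3$.
\item The pairs with $i\le2<j$ give $\cU(e)$, $\cO(2e)$ and $\cU\otimes\cU$. These have only $H^0=H^0(\cS_i^\vee)\otimes H^0(\cS_j)$, which vanishes in $\cC$.
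\item The other pairs give $\cU(-e)$ and $\cU^\vee(-e)$, which have no cohomology.
\end{itemize}
This settles $m=0,1,2$.

Since $\cS_i(h)$ is globally generated, $\Hom(\cS_i,\cG)=0$ whenever $h^0(\cG(h))=0$. This settles $m\le-2$, the case $m=-1$, $j\le2$, and, by \eqref{stExt}, the case $m\ge3$. Finally $\cS_4[-1]=\cO(-f)$, and $\cS_3[-1]=\cO(-2\xi)\subseteq\cO(-f)$ by the dual of \eqref{Kos2}. A balanced bundle has no non--zero morphism to $\cO(-f)$.
\end{proof}

\section{The bundle attached to a representation}
\label{sRep}
Let $V$ be a representation of $Q$ with dimension vector $n$. Define
$$
M_V:=\begin{pmatrix}0&D_3&-D_2&AB_1\\-D_3&0&D_1&AB_2\\D_2&-D_1&0&AB_3\\B_1C&B_2C&B_3C&0\end{pmatrix}
=\begin{pmatrix}\Delta&\Lambda'\\ \Lambda&0\end{pmatrix}\colon V_4^3\oplus V_3\longrightarrow V_1^3\oplus V_2 .
$$
Let $\cG_V$ be the cokernel of the injective map of bundles
$$
V_4\otimes\cO(-f)\to V_4^3\otimes\cO\oplus V_3\otimes\cO(e),\qquad v\mapsto(x_1v,x_2v,x_3v,-zCv).
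$$
Put $\cM_V:=V_1^3\otimes\cO\oplus V_2\otimes\cO\oplus V_2\otimes\cO(f)$ and $\cN_V:=V_1\otimes\cO(f)\oplus V_2\otimes\cO(\xi)$. The formulas
\begin{align*}
\gamma(v_1,v_2,v_3,w)&:=\Big(\sum x_i(\Delta v)_i,\ \sum(x_iB_iw+zB_iCv_i)\Big),\\
\beta(u_1,u_2,u_3,c,\psi)&:=\Big(\sum x_iu_i-A\psi,\ zc+y\psi\Big)
\end{align*}
define morphisms $\gamma\colon\cG_V\to\cN_V$ and $\beta\colon\cM_V\to\cN_V$. The second is surjective, and bijective on global sections. We set
$$
\cF_V:=\ker\big((\gamma,-\beta)\colon\cG_V\oplus\cM_V\to\cN_V\big).
$$
The functor $V\mapsto\cF_V$ is exact. By \eqref{Euler} and \eqref{Kos1} it takes the simple representation $S_i$ to $\cS_i$. So $\cF_V$ is an iterated extension of the $\cS_i$, hence a balanced aCM bundle of type $n$.

\begin{proposition}\label{pRank}
Let $t:=\rk(M_V)$. Then $\cF_V\cong\cE_V\oplus\cO^t$, where $\cE_V$ has no free summands and has invariants
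\begin{equation}\label{inv}
r=2n_1+n_2+n_3+2n_4-t,\qquad a=n_3+3n_4-t,\qquad b=3n_1+n_2-t.
\end{equation}
In particular $c_1(\cE_V)h^2=a-b$.
\end{proposition}
\begin{proof}
A free summand of a balanced bundle is trivial. The number of summands $\cO$ is the rank of the natural map $H^0(\cF_V)\to H^0(\cF_V^\vee)^*$. It suffices to identify this map with $M_V$.

We have $H^0(\cF_V)=H^0(\cG_V)=V_4^3\oplus V_3$. The section $(v,yw)$ of $\cG_V$ lifts to $\cF_V$ with
$$
\psi=\sum x_iB_iw,\qquad c=\sum B_iCv_i,\qquad u_i=(\Delta v)_i+AB_iw,
$$
that is, $(u,c)=M_V(v,w)$. The bundle $\cG_V^\vee$ is an extension of copies of $\cS_1$ and $\cS_2$, so it has no sections. Also $h^0(\cN_V^\vee)=h^1(\cN_V^\vee)=0$. Hence the coordinates of $(u,c)$ form a basis of $H^0(\cF_V^\vee)$.
\end{proof}

The next two statements are an explicit graded form of Hanihara's theorem. We prove them because we need them for this particular functor.

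\begin{proposition}\label{pEquiv}
The functor $V\mapsto\cF_V$ induces an equivalence $D^b(Q)\to\cC$.
\end{proposition}
\begin{proof}
The exact functor $V\mapsto H^0_*(\cF_V)$ induces a triangulated functor $D^b(Q)\to D^b(\operatorname{gr}R)\to\cC$. Let $V$ be a non--split extension of two simple representations. We check that the extension $\cF_V$ does not split.

If $A\ne0$, it is the pull--back of the second sequence \eqref{Euler} along a non--zero multiple of $z\colon\cO(-e)\to\cO(f)$. If $C\ne0$, it is the push--out of the first along a non--zero multiple of $z\colon\cO(-f)\to\cO(e)$. Neither splits, because $z$ is not a combination of the $x_iy$. If some $B_i\ne0$, it is the pull--back of \eqref{Kos1} along a non--zero map $\cO(e)\to\cO(\xi)$, while $\Hom(\cO(e),\cO\oplus\cO(f))=0$. If some $D_i\ne0$, it is the pull--back of the second sequence \eqref{Euler} along a non--zero map $\cU\to\cO(f)$, while $\Hom(\cU,\cO)=0$.

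By Lemma \ref{lExt} the functor is therefore bijective on all $\Hom(S_i,S_j[m])$, hence fully faithful. Its image $\cT$ is generated by an exceptional sequence, so it is admissible. It remains to show $\cT^\perp=0$.

By \eqref{Euler} and \eqref{Kos1}, $\cT$ contains $\cO(f)$ and $\cO(\xi)$. Twists of \eqref{Euler} then show that it contains $\cS_1(h)=\cU(\xi)$, $\cS_2(h)=\cO(2f)$ and $\cS_4(h)$. By \eqref{Kos2} it contains $\cS_3(h)=\cO(2\xi)$. As $\cT$ is closed under duals, it is closed under all twists.

Let $\cE\in\cT^\perp$ be non--zero without free summands. After a twist, $h^0(\cE(-h))=0$ and there is a non--zero $s\in H^0(\cE)$. A map from $\cO(\xi)$ or $\cO(e)$ to $\cE$ factors through a sum of bundles $\cO(mh)$ with $m\ge1$, so it is zero. Splicing the Koszul complexes of $(x_1,x_2,x_3)$ and $(z,y)$ gives the exact sequence
$$
0\to\cO(-2h)\to\cO(f-2h)^3\to\cO(2f-2h)^3\to\cO(-\xi)\oplus\cO(-e)\to\cO\to0 .
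$$
Tensor it by $\cE$. Since $h^1(\cE(2f-2h))=h^2(\cE(f-2h))=0$ by \eqref{stExt}, the connecting map $H^0(\cE)\to H^3(\cE(-2h))$ is injective. By naturality, $s$ induces a non--zero map $H^3(\cO(-2h))\to H^3(\cE(-2h))$. By Serre duality $s\colon\cO\to\cE$ has a left inverse, a contradiction.
\end{proof}

From now on we identify $\cC$ with $D^b(Q)$. Then $\rho^{2}$ is the inverse of the Auslander--Reiten translation. Since the $\cE_V$ are balanced, we have exact sequences
\begin{equation}\label{Hom}
H^0(\cE_V^\vee)\otimes H^0(\cE_{V'})\to\Hom(\cE_V,\cE_{V'})\to\Hom(V,V')\to0.
\end{equation}
Let $P_i$ and $I_i$ be the indecomposable projective and injective representations. The bundle $\cF_{P_2}$ is the kernel $\sigma^*(\Omega^1_{\bP^3}(1))$ of $\cO^4\to\cO(\xi)$. Its dual is the non--split extension $\cF_{I_3}$ of $\cS_4$ by $\cS_3$. Together with \eqref{Euler} this gives
$$
\cO(f)=P_1[1],\quad\cO(\xi)=P_2[1],\quad\cO(-\xi)=I_3[-1],\quad\cO(-f)=I_4[-1].
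$$
The Serre functor takes $P_i$ to $I_i$, so that
\begin{equation}\label{rhoP}
\rho^{-1}P_1=I_3[-1],\quad\rho^{-1}P_2=I_4[-1],\quad\rho^{-1}P_3=P_1,\quad\rho^{-1}P_4=P_2.
\end{equation}

\begin{theorem}\label{tClass}
The map $V\mapsto\cE_V$ is an additive bijection between the isomorphism classes of representations of $Q$ and of balanced aCM bundles without trivial summands. Each indecomposable aCM bundle is a twist of exactly one of $\cO$, $\cO(f)$, $\cO(\xi)$ and the $\cE_V$ with $V$ indecomposable. If $V\ne I_3,I_4$ is indecomposable, then $\rho V$ is a representation.
\end{theorem}
\begin{proof}
We begin with the last assertion. Quotients of $I_3$ and $I_4$ are injective, so $\Hom(I_3\oplus I_4,V)=0$. By \eqref{rhoP}, $\Hom(P_i,\rho V[m])=0$ for all $i$ and $m\ne0$, as required.

The indecomposable objects of $D^b(Q)$ are the $V[m]$ with $V$ indecomposable. Twisting by $h$ is the functor $\rho[1]$. It raises $m$ by $2$ if $V=I_3,I_4$, and by $1$ otherwise. Thus each orbit contains exactly one object with $m=0$, apart from the orbits of $I_3[-1]$ and $I_4[-1]$, which contain none. This proves the second assertion.

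No twist of $\cO(f)$ or $\cO(\xi)$ is balanced, and $\cO(mh)$ is balanced only for $m=0$. By the properties of the $\cS_i(\xi)$, the bundle $\cF_V(\xi)$ is generated by global sections at the general point. Hence $h^0(\cE_V(mh-f))\ne0$ for $V\ne0$ and $m\ge1$. The same argument applies to $\cE_V^\vee$. So $\cE_V(mh)$ is balanced only for $m=0$, and the first assertion follows.
\end{proof}

\section{The rank of the general bundle}
\label{sRank}
The commutator in the following proof goes back to V. Strassen \cite{St}. For the case $n_2=n_3=0$, see also the study of the Kronecker quiver in \cite{EES}.

\begin{proposition}\label{pGeneric}
For a general representation $V$ with dimension vector $n$ we have $\rk(M_V)=t(n)$.
\end{proposition}
\begin{proof}
If $n_1=n_4=1$ and $n_2n_3=0$, the only non--zero block of $M_V$ is a skew--symmetric $3\times3$ matrix, and the rank is $2$. We exclude this case.

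Fix general $A,B_i,C$ and let $W:=k^3$. Then
$$
p:=\rk(\Lambda)=\min\{n_2,3n_3,3n_4\},\qquad p':=\rk(\Lambda')=\min\{n_3,3n_2,3n_1\}.
$$
Let $K\subseteq W\otimes V_4$ and $K'\subseteq W\otimes V_1^*$ be the kernels of $\Lambda$ and of the transpose of $\Lambda'$. View $\Delta$ as a bilinear form on $(W\otimes V_4)\times(W\otimes V_1^*)$; it is an arbitrary element of $\bigwedge^2W^*\otimes V_4^*\otimes V_1$. Let $\delta(K,K')$ be the largest rank of such a form on $K\times K'$. The generic rank of $M_V$ is $p+p'+\delta(K,K')$, while $t(n)=\min\{3n_4+p',3n_1+p\}$. So we must show that
$$
\delta(K,K')=d:=\min\{\dim K,\dim K'\}.
$$

The function $\delta$ is lower semicontinuous on the product of the Grassmannians, and invariant under $GL(W)\times GL(V_4)\times GL(V_1)$. Hence it cannot increase on the closure of an orbit. Call a subspace of $W^m$ {\sl standard} if it is $W^s\oplus L\oplus0$ with $L\subsetneq W$. Now $K$ is the sum of $W\otimes\ker C$ and a general subspace of $W^{\rk C}$. A one--parameter subgroup of $GL(V_4)$ degenerates the latter to its associated graded for the flag $W\subset W^2\subset\cdots$, whose pieces are $0,\dots,0,L,W,\dots,W$. So $K$ degenerates to a standard subspace, and independently so does $K'$. Note that a standard subspace contains standard subspaces of all smaller dimensions.

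{\it The case $d\ne1,3$.} We may assume that $K,K'$ are standard of dimension $d=3s+j$, with $0\le j\le2$. After a degeneration under $GL(W)$ they have the same $L$. In terms of the three blocks of $\Delta$ we may then write $K=K'=N\oplus N\oplus N'$, where $(N,N')$ is $(k^s,k^s)$, $(k^s,k^{s+1})$, $(k^{s+1},k^s)$ for $j=0,1,2$ respectively. Take square matrices $D_i$ of size $\lceil d/3\rceil$ with $D_3=I$, and let $J$ be the coordinate projection onto $N$. Eliminating the first two blocks, we see that the form is non--degenerate if and only if the $N'\times N'$ block of
$$
D_2JD_1-D_1JD_2
$$
is invertible. For $d=0,2$ this block is empty. For $d=5$ we have $J=I$, and we take for $D_1,D_2$ the two off--diagonal matrix units. In the other cases $\dim N'\ge2$. Take $D_1$ diagonal with distinct entries, the last one being $0$. The above matrix is then $[D_2,D_1]$, which can be any matrix with zero diagonal. So the block can be made invertible.

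{\it The case $d=1,3$ and $\dim K\ne\dim K'$.} Let $L$ denote a line and $\Pi$ a plane of $W$. Up to symmetry it suffices to treat the pairs $(L,\Pi)$ and $(W\oplus L,W)$. Clearly $\delta(L,\Pi)=1$. We show that already $\delta(\Pi\oplus L,W)=3$. Choose $w\notin\Pi\cup L$, a skew form $\omega$ with kernel $kw$, and a skew form $\omega'$ with $\omega'(L,w)\ne0$. Then $\omega(\Pi,\cdot)$ and $\omega'(L,\cdot)$ span $W^*$.

{\it The case $\dim K=\dim K'=3$.} If $n_2n_3=0$, then $p=p'=0$ and we are in the excluded case. So $p,p'\ge1$, whence $n_1,n_4\ge2$. By symmetry assume $n_2\le n_3$. From $p=3n_4-3$ we get $n_3\ge n_2=3n_4-3\ge n_4$. Thus $C$ is injective and $K$ is a general $3$--dimensional subspace of $W\otimes V_4$. Degenerating $K'$ first and then specializing $K$, we find $\delta(K,K')\ge\delta(K,W)\ge\delta(\Pi\oplus L,W)=3$.

{\it The case $\dim K=\dim K'=1$.} Here $p=3n_4-1$ forces $n_2=3n_4-1$ and $n_3\ge n_4$, so $K$ is a general line of $W\otimes V_4$. The symmetric statements hold for $K'$. If $\delta(K,K')=0$, then $K$ and $K'$ are spanned by decomposable tensors with the same factor in $W$. By generality $n_1=n_4=1$, so that $n=(1,2,2,1)$ and $K=K'$. But then $K$ and $K'$ are cut out by a column and by a row of a general $2\times2$ matrix of linear forms on $W$, so they are distinct.
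\end{proof}

\begin{proof}[Proof of Theorem A]
The opening statement follows from Theorem \ref{tClass}. So does assertion (3), by Kac's theorem. The balanced aCM bundles of type $n$ are the $\cE_V\oplus\cO^j$ with $\dim V=n$. Their least rank is $r(n)$ by Propositions \ref{pRank} and \ref{pGeneric}.

Let $r\ge r(n)$ and $s:=2n_1+n_2+n_3+2n_4-r$. If $s\le0$, the bundles of rank $r$ are the $\cF_V\oplus\cO^{-s}$. If $s>0$, consider the pairs $(V,\iota)$ with $\iota\colon k^s\to V_4^3\oplus V_3$ and $M_V\iota$ injective. They form an open subset of an affine space. Each defines a split injection $\cO^s\to\cF_V$, and the cokernels are exactly the bundles of rank $r$. This proves (1).

The general member is $\cE_V\oplus\cO^{r-r(n)}$ with $V$ general, which gives the first half of (2). By \eqref{Hom}, $\cE_V$ is simple if and only if $\operatorname{End}(V)=k$ and $ab=0$. The second half follows because \eqref{inv} gives
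\begin{equation}\label{uv}
r-a=2n_1+n_2-n_4,\qquad r-b=2n_4+n_3-n_1.
\end{equation}

From \eqref{uv} we get $2a+b\le3r$ and $a+2b\le3r$, so $|c_1h^2|\le3r/2$ for balanced aCM bundles. A twist by $h$ changes $c_1h^2$ by $7r$. Hence the bundles in (4), being indecomposable, are balanced and of the form $\cE_V$. By \eqref{stExt} and Proposition \ref{pEquiv} we have $\Ext^2_F(\cE_V,\cE_V)=0$ and $\dim\Ext^1_F(\cE_V,\cE_V)=1-q(n)$. This gives smoothness and the dimension. Suppose the moduli space is non--empty. Then $n$ is a Schur root, and fixing a general $\iota$ gives a dominant rational map from the space of representations to the moduli space, whose general fibres are the isomorphism classes. So the moduli space is irreducible, unirational, and birational to a moduli space of representations of dimension $n$. For a Schur root with $\gcd(n_1,\dots,n_4)\le4$ the latter is rational by \cite{Sc2}.
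\end{proof}

\begin{corollary}\label{cUlrich}
There is a bundle $\cE$ of type $n\ne0$ with $\cE(h)$ Ulrich if and only if
$$
3n_1+n_2=n_3+3n_4,\quad n_2\le3n_3,\quad n_3\le3n_2,\quad n_2\le3n_4,\quad n\ne(1,0,0,1).
$$
Its rank is $(n_1+n_2+n_3+n_4)/2$.
\end{corollary}
\begin{proof}
The bundle $\cE(h)$ is Ulrich if and only if $\cE$ is aCM with $h^0(\cE)=h^0(\cE^\vee)=0$, that is, $\cE\cong\cE_V$ with $M_V$ invertible. Apply Proposition \ref{pGeneric} and \eqref{uv}.
\end{proof}

For instance, $n=(1,5,2,2)$ gives Ulrich bundles of rank $5$ with $c_1=2\xi+9f$, which is not a multiple of $h$.

\section{Hilbert functions of indecomposable bundles}
\label{sHilbert}
The invariants of a representation $V$ will be those of $\cE_V$. Set $\eta:=\lambda-1=0.2087\dots$, and note that $\lambda^2=7\lambda-7$.

\begin{lemma}\label{lSyz}
If $V$ has invariants $(r,0,b)$, then $\rho V$ is a representation with invariants $(6r-b,0,7r-b)$, and $\cE_{\rho V}$ is the kernel of the evaluation map of $\cE_V(h)$. In particular $\rho$ multiplies $\lambda r-b$ by $\eta$.
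\end{lemma}
\begin{proof}
The bundles $\cE_{I_3}$ and $\cE_{I_4}$ have sections, so $\rho V$ is a representation by Theorem \ref{tClass}. The minimal free cover of $\cE_V(h)$ gives
$$
0\to\cE_{\rho V}\to\textstyle\bigoplus\cO(-m_ih)\to\cE_V(h)\to0
$$
with all $m_i\ge0$ and $h^0(\cE_{\rho V})=0$. If some $m_i>0$, the balanced bundle $\cE_{\rho V}$ would map to zero in $\cO(-m_ih)$, which would then be a summand of $\cE_V(h)$. So all $m_i$ vanish, and their number is $7r-b$ by \eqref{Hilb}. The invariants are read off from the rank and from $c_1h^2$.
\end{proof}

\subsection{The lower bound}
By \eqref{rhoP}, the indecomposable preprojective representations are the $\rho^jP_1$ and $\rho^jP_2$ with $j\ge0$. By Lemma \ref{lSyz} their bundles, with the duals, are the syzygy bundles. Since $P_1$ and $P_2$ have invariants $(2,0,3)$ and $(3,0,4)$, every syzygy bundle satisfies $a+b>\lambda r$. Moreover the slope $c_1h^2/r$ of $\cE_{\rho^jP_1}$ tends to $-\lambda$.

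\begin{lemma}\label{lSlope}
Let $V$ be indecomposable, with $\cE_V$ not a syzygy bundle. Let $\Gamma$ be a smooth curve cut out on $F$ by two hyperplanes. Then each non--zero direct summand $\cG$ of $\cE_V|_\Gamma$ satisfies $|\deg\cG|<\lambda\rk\cG$.
\end{lemma}
\begin{proof}
Let $X:=\rho^jP_1$ and $\cH:=\cE_X^\vee\otimes\cE_V$. As $X$ and $\rho X$ are preprojective and $V$ is not, we have $\Ext^1(X,V)=\Ext^1(\rho X,V)=\Hom(V,X)=0$ (see \cite[Chapter VIII]{ARS}). By \eqref{stExt}, \eqref{Hom} and $h^0(\cE_X)=0$, these vanishings give
$$
h^1(\cH)=h^2(\cH(-h))=h^3(\cH(-2h))=0.
$$
The Koszul complex of $\Gamma$ yields $h^1(\cH|_\Gamma)=0$. Since $\Gamma$ is elliptic, Riemann--Roch shows that the slope of $\cG$ is at least that of $\cE_X$. Letting $j\to\infty$ we get $\deg\cG\ge-\lambda\rk\cG$, and the inequality is strict because $\lambda$ is irrational. The same argument applies to $\cE_V^\vee$.
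\end{proof}

\begin{proof}[Proof of Theorem B (1)]
As $\cE$ is aCM and balanced, restriction to $\Gamma$ is bijective on $H^0(\cE)$ and on $H^0(\cE^\vee)$. These spaces pair to zero, so $\cO_\Gamma$ is not a summand of $\cE|_\Gamma$. Each indecomposable summand $\cG$ of $\cE|_\Gamma$ satisfies
$$
\rk\cG\ge\lceil h^0(\cG)/\lambda\rceil+\lceil h^0(\cG^\vee)/\lambda\rceil .
$$
Indeed, by \cite{At}, if $\deg\cG\ne0$ the two dimensions are $|\deg\cG|$ and $0$ in some order, and Lemma \ref{lSlope} applies. If $\deg\cG=0$ they are both $0$ or both $1$, and in the latter case $\rk\cG\ge2$. We conclude by summing over $\cG$.
\end{proof}

\subsection{The construction}
We use two remarks on an exact sequence $0\to V'\to V\to V''\to0$.
\begin{itemize}
\item[(R1)] If $b(V')=0$ or $a(V'')=0$, the invariants are additive. This follows from the snake lemma, since $a=\dim\ker M_V$ and $b=\dim\operatorname{coker}M_V$.
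\item[(R2)] If $V',V''$ are indecomposable, $\Hom(V',V'')=0$ and the sequence does not split, then $V$ is indecomposable. Indeed, an idempotent of $V$ preserves $V'$ and induces $0$ or $1$ on $V'$ and on $V''$. Different values would split the sequence, and equal values force it to be $0$ or $1$.
\end{itemize}
Call $(p,q)\in\mathbb N^2\setminus\{0\}$ a {\sl Kronecker root} if $p^2+q^2-3pq\le1$. In this case a general triple of $p\times q$ matrices is indecomposable \cite{Ka}.

Let $Z_j:=\rho^jS_3$ for $j\in\mathbb Z$. By \eqref{Kos2} we have $Z_1=S_2$. By Lemma \ref{lSyz}, for $j\ge1$ the object $Z_j$ is a representation with invariants $(r_j,0,d_j)$, where
$$
(r_j,d_j)=(1,1),(5,6),(24,29),\dots,\qquad d_{j+2}=5d_{j+1}-d_j,\qquad\lambda r_j-d_j=\eta^j.
$$
Duality exchanges $\rho$ and $\rho^{-1}$, so $Z_{1-j}$ is the representation corresponding to $\cE_{Z_j}^\vee$. Moreover $\Hom(Z_i,Z_j)=0$ for $i<j$, because it is a quotient of $\Hom(\cO(e),\cE_{Z_{j-i}})\subseteq H^0(\cE_{Z_{j-i}})=0$.

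Call {\sl block} a non--simple indecomposable representation $Y$ with dimension vector $(0,p,q,0)$. For each $j$ there is an exact sequence
\begin{equation}\label{block}
0\to Z_{j+1}^p\to\rho^jY\to Z_j^q\to0.
\end{equation}
We have $\Hom(S_3,Y)=\Hom(Y,S_2)=0$, since a non--zero map would split. Hence blocks have the following two properties.
\begin{itemize}
\item[$(+)$] $Z_0$ is a quotient of $Y$, and $\Hom(Y,Z_i)=0$ for $i\ge1$.
\item[$(-)$] $Z_1$ is contained in $Y$, and $\Hom(Z_i,Y)=0$ for $i\le0$.
\end{itemize}

\begin{lemma}\label{lChain}
Let $J,J'\ge0$, and let $Y_j$ be a block for each $j\ne0$ with $-J'\le j\le J$. Let $Y_0$ be an indecomposable representation satisfying $(+)$ if $J>0$, and $(-)$ if $J'>0$. Then some indecomposable representation has as invariants the sum of the invariants of the $\rho^jY_j$.
\end{lemma}
\begin{proof}
Put $X_j:=\rho^jY_j$. By \eqref{block}, $(+)$ and $(-)$ we have $\Hom(X_i,X_j)=0$ for $i<j$. By Serre duality $\Ext^1(X_{j+1},X_j)$ is dual to $\Hom(\rho Y_j,Y_{j+1})$. This space is non--zero: $\rho Y_j$ is a representation with a non--zero map to $\rho Z_0=Z_1\subseteq Y_{j+1}$.

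Starting from $V^{(-J')}:=X_{-J'}$, choose successively non--split sequences
$$
0\to V^{(j)}\to V^{(j+1)}\to X_{j+1}\to0.
$$
They exist because $\Ext^1(X_{j+1},V^{(j)})$ surjects onto $\Ext^1(X_{j+1},X_j)$. By (R2) every $V^{(j)}$ is indecomposable. We have $b(V^{(j)})=0$ for $j<0$ and $a(X_{j+1})=0$ for $j\ge0$, so (R1) applies at each step.
\end{proof}

\begin{lemma}\label{lDigits}
For each $b\ge0$ there are $b_0,J\ge0$ and Kronecker roots $(p_j,q_j)$ with positive entries such that
$$
b=b_0+\sum_{j=1}^J(q_jd_j+p_jd_{j+1}),\qquad \nu(b):=b_0+\sum_{j=1}^J(q_jr_j+p_jr_{j+1})\le\lceil b/\lambda\rceil+1,
$$
with $J=0$ if $b\le8$, and $2\le b_0\le5$ if $b\ge9$.
\end{lemma}
\begin{proof}
The inequality means $\lambda\nu(b)-b<2\lambda=2.417\dots$ It is clear for $b\le8$. For $b=9$ take $J=1$ and $(b_0,q_1,p_1)=(2,1,1)$.

Each $b\ge10$ can be written as $\sum_{j=1}^{J+1}m_jd_j$ with $J\ge1$ and
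$$
4\le m_1\le9,\qquad 4\le m_j\le8\quad(2\le j\le J),\qquad 1\le m_{J+1}\le8.
$$
Indeed $d_2=6$ and $d_{j+1}\le5d_j$ for $j\ge2$. By induction, the sums of the first $J$ terms fill an interval of at least $d_{J+1}$ integers starting at $\Sigma_J:=4(d_1+\dots+d_J)$. So the full sums cover $[\Sigma_J+d_{J+1},\Sigma_J+9d_{J+1})$, and these intervals cover all $b\ge10$.

Take $q_j:=3$, $b_0:=m_1-3$, $p_j:=m_{j+1}-3$ for $j<J$, and $p_J:=m_{J+1}$. Then $\lambda\nu(b)-b=\sum m_j\eta^j<\eta+8\eta/(1-\eta)<2.32$. If $b_0$ is $1$ or $6$, we replace $(b_0,q_1,p_1)$ as follows:
\begin{align*}
(1,3,p)&\mapsto(2,2,p)\quad(p\le5),&(1,3,p)&\mapsto(5,5,p-1)\quad(p\ge6),\\
(6,3,p)&\mapsto(5,4,p)\quad(p\ge2),&(6,3,1)&\mapsto(2,1,2).
\end{align*}
This preserves $b$. Only the second substitution increases $\nu(b)$. In that case $J=1$ and $\lambda\nu(b)-b\le10\eta+7\eta^2<2.4$.
\end{proof}

\begin{proof}[Proof of Theorem B (2)]
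Apply Lemma \ref{lDigits} to $b$, and also to $a$, obtaining $a_0,J',p'_j,q'_j$. Choose blocks $Y_j$ and $Y_{-j}$, $j\ge1$, with dimension vectors $(0,p_j,q_j,0)$ and $(0,q'_j,p'_j,0)$. Put $s:=r-\nu(a)-\nu(b)$. Then $s\ge0$. Moreover $s\ge1$ if one of $a,b$ is at most $1$, and $s\ge2$ if both are. By \eqref{block}, (R1) and Lemma \ref{lChain}, it suffices to find an indecomposable $Y_0$ with invariants $(s+a_0+b_0,a_0,b_0)$ which satisfies $(+)$ if $2\le b_0\le5$, and $(-)$ if $2\le a_0\le5$.

By duality we may exchange $a$ and $b$. So we assume that either $2\le b_0\le5$, or $a\le b$ and both lie in $\{0,1,6,7,8\}$.

Suppose first that we are in the second situation and $a\le1$. Let $m:=\lfloor b/3\rfloor$ and $n:=(s+2m,b-3m,a,s+m)$. Take the $D_i$ general, the $B_i$ zero, $A$ injective and $C$ surjective. An endomorphism is determined by its action on the indecomposable triple $(D_i)$, so this representation is indecomposable. By Proposition \ref{pGeneric} the map $\Delta$ is injective, and \eqref{inv} gives the required invariants.

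In the remaining cases choose $n$ and $t$ as follows, using the second row also for $(a_0,b_0)=(1,2)$.
$$
\begin{array}{|c|c|c|}\hline
a_0&n&t\\ \hline
0,1&(s,\ b_0-1,\ a_0+2,\ s-1)&3s-1\\ \hline
2,3,4,5&(s,\ b_0,\ a_0,\ s)&3s\\ \hline
6,7,8&(s+1,\ b_0,\ a_0-3,\ s+2)&3s+3\\ \hline
\end{array}
$$
The pair $(n_2,n_3)$ is a Kronecker root with positive entries, so general $B_i$ define a block $Y$. If $n_1=n_4=0$, let $Y_0:=Y$. Otherwise $(n_1,n_4)$ is a Kronecker root too. Choose non--zero $v\in V_1$ and $\varphi\in V_2^*$, and let $\Pi\ne0$ be the image of $(\varphi B_i)_i\colon V_3\to k^3$. In the first row we require $\dim\Pi=2$. This is possible, because either $n_3=2$, or $n_3=3$, $n_2\ge2$ and a general pencil of $3\times3$ matrices has a member of rank $2$. Put $A:=v\otimes\varphi$ and $C:=0$, and then take the $D_i$ general. The resulting $Y_0$ is a non--split extension of $Y$ by the triple $(D_i)$, so it is indecomposable by (R2).

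The image of $M_{Y_0}$ is $\im\Delta+\Pi\otimes v$. We check with Proposition \ref{pGeneric} that it has dimension $t$. In the last two rows $\Delta$ is surjective, except for $s=1$ in the second row, where its image is a general plane and does not contain $\Pi\otimes v$. In the first row $\Delta$ is injective. Applying Proposition \ref{pGeneric} to $\Delta$ modulo $v$, we see that $\im\Delta\cap(k^3\otimes v)$ is zero for $s\ne2$ and a general line for $s=2$. Hence $\im\Delta\cap(\Pi\otimes v)=0$. In all cases \eqref{inv} gives the required invariants.

Let $2\le b_0\le5$; we verify $(+)$. Since $C=0$, $Z_0$ is a quotient of $Y_0$. Since $Y$ is a block, $\Hom(Y_0,Z_1)=0$. Let $i\ge2$. Neither $\cE_{Y_0}$ nor $\cE_{Z_i}$ is a syzygy bundle, because both satisfy $a+b<\lambda r$, so Lemma \ref{lSlope} applies. As $b_0\le5$ and $\lambda<5/4$, every summand of $\cE_{Y_0}|_\Gamma$ has slope at least $-1$. The numbers $\lambda\rk\cG+\deg\cG$ of the indecomposable summands $\cG$ of $\cE_{Z_i}|_\Gamma$ are positive with sum $\eta^i<\eta$, so these summands have slope less than $-1$. Indecomposable bundles on $\Gamma$ are semistable. Hence each map $\cE_{Y_0}\to\cE_{Z_i}$ vanishes on every $\Gamma$, and so is zero.

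If $2\le a_0\le5$, we are in the second row and $\rk A\le1<n_2$, so $Z_1\subseteq Y_0$. The dual argument then gives $(-)$.

Finally, the constant $2$ cannot be lowered, since by Section \ref{sThree} no indecomposable bundle has invariants $(2,1,0)$.
\end{proof}

\section{Indecomposable aCM bundles of rank at most $3$}
\label{sThree}
The balanced aCM line bundles are $\cO$, $\cS_2$ and $\cS_3$ (see \cite[Section 2]{CFM}). So a bundle $\cE_V$ of rank $2$ or $3$ is indecomposable if and only if $V$ has no summand $S_2$ or $S_3$, that is,
\begin{equation}\label{nosum}
\ker A\subseteq\textstyle\sum\im B_i,\qquad\bigcap\ker B_i\subseteq\im C.
\end{equation}
By \eqref{uv} and \eqref{nosum}, its type satisfies
$$
2n_1+n_2-n_4\le3,\quad 2n_4+n_3-n_1\le3,\quad n_2\le n_1+3n_3,\quad n_3\le n_4+3n_2 .
$$
Up to duality $n_1\le n_4$, and the solutions are as follows.
\begin{itemize}
\item $(0,n_2,n_3,0)$ with $1\le n_2,n_3\le3$, where $r(n)=n_2+n_3$.
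\item $(0,0,0,1)$, and $(0,n_2,1,1)$ with $n_2\le3$.
\item $(1,n_2,n_3,1)$ with $n_2,n_3\le2$ and $(n_2,n_3)\ne(2,0),(0,2)$.
\item $(1,0,0,2)$ and $(1,1,0,2)$; the latter has $r(n)=4$.
\item $(2,n_2,n_3,2)$ with $n_2,n_3\le1$, and $(3,0,0,3)$.
\end{itemize}
Including duals, those with $r(n)=2$ are
$$
(1,0,0,1),\quad(0,1,1,0),\quad(0,0,0,1),\quad(1,0,0,0),\quad(2,0,0,2),\quad(1,1,1,1).
$$
In rank $2$ they have $(a,b)=(1,1),(1,1),(3,0),(0,3),(0,0),(0,0)$. After twisting the last three by $h$, these are the cases (1)--(6) of \cite[Theorem A]{CFM}, in this order.

\begin{proof}[Proof of Theorem C]
For each solution with $r(n)=3$ we have $n_2\le\max\{n_1,3n_3\}$ and $n_3\le\max\{n_4,3n_2\}$. So the general $V$ satisfies \eqref{nosum} and gives an indecomposable bundle of rank $3$. Up to duality these are the unstarred types of Table A.

A type with $r(n)=2$ gives $\cE_V$ of rank $3$ exactly when $\rk(M_V)=t(n)-1$. This is impossible for the first four types above, where $M_V$ is skew--symmetric or zero. For $(2,0,0,2)$ take $D_3=I$ and $[D_1,D_2]$ of rank $1$, so that $\rk(M_V)=5$. For $(1,1,1,1)$ take $C=B_1=D_1=1$ and the other maps zero, so that $\rk(M_V)=3$. Both representations satisfy \eqref{nosum}. These are the starred types.
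\end{proof}

\centerline{Table A}
$$
\begin{array}{|l|c|c|c|}\hline
\quad\ \ n&c_1&c_2&(a,b)\\ \hline
(0,1,2,0)&\xi-f&\xi^2-f^2&(2,1)\\ \hline
(0,0,1,1)&\xi&\xi^2&(4,0)\\ \hline
(0,1,1,1)&f&\xi^2&(3,0)\\ \hline
(0,2,1,1)&2f-\xi&f^2&(2,0)\\ \hline
(0,3,1,1)&3f-2\xi&3f^2-2\xi^2&(1,0)\\ \hline
(1,0,1,1)&\xi-f&f^2&(2,1)\\ \hline
(1,1,2,1)&\xi-f&\xi^2&(1,0)\\ \hline
(1,0,0,2)&f&2f^2&(3,0)\\ \hline
(2,0,1,2)&\xi-f&2f^2&(1,0)\\ \hline
(1,2,2,1)&0&2\xi^2-f^2&(0,0)\\ \hline
(2,1,1,2)&0&\xi^2+f^2&(0,0)\\ \hline
(3,0,0,3)&0&3f^2&(0,0)\\ \hline
(1,1,1,1)^*&0&\xi^2&(1,1)\\ \hline
(2,0,0,2)^*&0&2f^2&(1,1)\\ \hline
\end{array}
$$

\begin{thebibliography}{KMV}
\bibitem[AC]{AC} E. Arrondo, L. Costa, {\it Vector bundles on Fano 3--folds without intermediate cohomology}, Comm. Algebra 28 (2000).
\bibitem[At]{At} M.F. Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).
\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S.O. Smal\o, {\it Representation theory of Artin algebras}, Cambridge University Press, 1995.
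\bibitem[BM]{BM} D. Bhattacharya, F. Malaspina, {\it Ulrich bundles on smooth toric threefolds with Picard number $2$}, arXiv:2603.09664.
\bibitem[Bu]{Bu} R.-O. Buchweitz, {\it Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, AMS, 2021.
\bibitem[CFM]{CFM} G. Casnati, M. Filip, F. Malaspina, {\it Rank two aCM bundles on the del Pezzo threefold of degree $7$}, arXiv:1511.07166.
\bibitem[CFK]{CFK} C. Ciliberto, F. Flamini, A.L. Knutsen, {\it Ulrich bundles on Del Pezzo threefolds}, arXiv:2205.13193.
\bibitem[EES]{EES} D. Eisenbud, D. Erman, F.-O. Schreyer, {\it Filtering free resolutions}, Compos. Math. 149 (2013).
\bibitem[Fa]{Fa} D. Faenzi, {\it Bundles over the Fano threefold $V_5$}, Comm. Algebra 33 (2005).
\bibitem[Han]{Han} N. Hanihara, {\it Non--commutative resolutions for Segre products and Cohen--Macaulay rings of hereditary representation type}, arXiv:2303.14625.
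\bibitem[Ka]{Ka} V.G. Kac, {\it Infinite root systems, representations of graphs and invariant theory}, I, Invent. Math. 56 (1980); II, J. Algebra 78 (1982).
\bibitem[KMV]{KMV} B. Keller, D. Murfet, M. Van den Bergh, {\it On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).
\bibitem[Sc1]{Sc1} A. Schofield, {\it General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem[Sc2]{Sc2} A. Schofield, {\it Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001).
\bibitem[St]{St} V. Strassen, {\it Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983).
\end{thebibliography}

\end{document}
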